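# PHASES OF GENERALIZED HELIMAGNETS IN THREE AND MORE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice SO(N)×SO(N−1) helimagnet, for which David and Jolicœur predicted a nematic phase from a 2+ε expansion and mean-field theory. We prove that this phase exists for all N≥3 in every dimension D≥3. In the physical case N=3 we restrict the pattern of symmetry breaking at all couplings: a pure phase that breaks any part of the symmetry has a nonzero vector chirality and preserves the diagonal SO(2). Collinear and elliptical orders therefore never occur. As the ordering axis becomes stiff, the boundary between the nematic and helical phases converges to the exact critical coupling of the XY model. For large D we also establish a first-order line crossing the principal chiral diagonal.

&nbsp;

Helimagnets and stacked triangular antiferromagnets order in noncollinear patterns, so that their order parameter is a frame of orthogonal vectors [1,2]. David and Jolicœur [3] extended this description to N components. On the lattice $\mathbb Z^D$ each site carries a matrix $R_x=(\phi_1,\dots,\phi_N)\in{\rm SO}(N)$. The weight with respect to Haar measure is $\exp\sum_b h_b$, where $b=\langle xy\rangle$ runs over nearest-neighbor bonds and

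$$h_b=K_1\sum_{i<N}\phi_i(x)\cdot\phi_i(y)+K_2\,\phi_N(x)\cdot\phi_N(y),\qquad K_1>0,\ K_2\ge0. \tag{1}$$

Spin rotations act on the left, and an internal SO(N−1) acts on the right. For N=3 the vector $\phi_3=\phi_1\times\phi_2$ is the chirality, and $K_2=0$ describes the triangular antiferromagnet. The diagonal $K_1=K_2$ is the principal chiral model.

The main prediction of Ref. [3] is a "nematic" phase in which only $\phi_N$ is ordered. Its transition to full order should be that of the SO(N−1) principal chiral model, hence of XY type for N=3. Mean-field theory adds a first-order line across the diagonal. For N=3 the relevant fixed points escape the 2+ε expansion, and for no N is the argument controlled at D=3. Later studies of this and related models have used approximate renormalization [1,4] and simulation [5,6]. A phase with chiral order alone has also been proposed and looked for numerically [7].

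Few rigorous results apply. Infrared bounds give order at low temperature [8]. On the diagonal the N=3 model is the $RP^3$ model, which has a first-order transition for large D [9]. Pure phases have been analyzed for Abelian ferromagnets [10–12], by means of Ginibre's inequalities [13], which are not available for (1).

In this Letter we prove that the nematic phase exists, and we locate its XY boundary at large $K_2$. We also answer a question that expansions around a chosen phase cannot address: which subgroups of SO(3)×SO(2) can remain unbroken. The results are statements (I)–(V) below, and the central one is (III).

By a *state* we mean a translation-invariant Gibbs measure, and by a *pure phase* an ergodic one. For a pure phase $\mu$ let $M=\mu(R_0)$, with columns $m_i$, and put

$$m_\parallel=|m_N|,\qquad m_\perp^2=\frac1{N-1}\sum_{i<N}|m_i|^2 .$$

The phase is nematic if $m_\parallel>0=m_\perp$, and fully ordered if $M$ is invertible.

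For a real continuous local function $V$, let $P(V)$ be the pressure after the sum of the translates $\tau_xV$ is added to the exponent. It does not depend on boundary conditions. By the variational principle [14], every state satisfies

$$\mu(V)\le P(V)-P(0). \tag{2}$$

We first use (2) to carry the infrared bound over to every pure phase, much as Ref. [15] does for chessboard estimates. Let D≥3. Write $\epsilon(p)=2\sum_\nu(1-\cos p_\nu)$, let $\int_p$ be the normalized integral over the Brillouin zone, and set $G_D=\int_p1/\epsilon$. For a unit vector $v$ put $1/K_v=(1-v_N^2)/K_1+v_N^2/K_2$, and let $\varphi$ be one component of $Rv$. Gaussian domination [8] states that, on an even torus and for any source $\sigma$ of zero sum,

$$\langle e^{(\sigma,\varphi)}\rangle\le \exp\big[(\sigma,(-\Delta)^{-1}\sigma)/2K_v\big].$$

Take $X=\sum_y f(y)\varphi(y)$ with $f$ real, finitely supported and of zero sum. Linearizing each square with a Gaussian variable [16] gives, for small $t>0$,

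$$\Big\langle e^{\frac t2\sum_x\tau_xX^2}\Big\rangle\le\prod_{p\ne0}\Big(1-\frac{t|\hat f(p)|^2}{K_v\epsilon(p)}\Big)^{-1/2}.$$

Inserting this in (2) and letting $t\to0$ yields $\mu(X^2)\le\int_p|\hat f|^2/(K_v\epsilon)$. Since $f$ is arbitrary, the spectral measure of $\varphi$ has density at most $1/(K_v\epsilon)$ away from $p=0$. In a pure phase its atom at $p=0$ is $\mu(\varphi)^2$. Therefore

$$\mu(R_0v\cdot R_xv)=|Mv|^2+\int_pS_v(p)\cos(p\cdot x),\qquad 0\le S_v\le\frac N{K_v\epsilon}. \tag{3}$$

For a cube $B$ let $O_B=(N-1)^{-1}|B|^{-2}\sum_{i<N}|\sum_{x\in B}\phi_i(x)|^2$. By (3), $\mu(O_B)\to m_\perp^2$ as $B$ grows, uniformly over pure phases with $K_1$ bounded away from zero. So if such phases $\mu_n$ converge weakly to $\mu_\infty$, then

$$\lim_n m_\perp^2(\mu_n)=\lim_B\mu_\infty(O_B). \tag{4}$$

We can now establish the three phases for general N.

**(I)** *Let N≥3 and D≥3. Every pure phase has $m_\parallel>0$ if $K_2>NG_D$, and is fully ordered if also $K_1>NG_D$. If*

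$$16DK_1<\max(N-3,1), \tag{5}$$

*then $m_\perp=0$, and $\mu(\phi_i(0)\cdot\phi_i(x))$ decays exponentially for $i<N$, uniformly in $K_2$. If $16D\max(K_1,K_2)<N-2$, the Gibbs measure is unique and $M=0$.*

Since $G_3=0.2527\ldots$, cooling the three-dimensional model at any fixed ratio $K_2/K_1\ge49$ meets the paramagnetic, nematic and fully ordered phases, whatever N is.

The claims about order follow from (3) at $x=0$, which gives $|Mv|^2\ge1-NG_D/K_v$. For the rest, choose a measurable frame $E(\phi_N)$ with last column $\phi_N$, and write $R_x=E_x\,{\rm diag}(U_x,1)$ with $U_x\in{\rm SO}(N-1)$. Conditionally on the whole field $\phi_N$, the $U_x$ follow a Gibbs measure with bond term

$$K_1\,{\rm tr}\,(U_x^TC_{xy}U_y),\qquad\|C_{xy}\|\le1, \tag{6}$$

where $C_{xy}$ is a block of $E_x^TE_y$. Given its neighbors, $U_x$ has density proportional to $\exp{\rm tr}\,\Lambda^TU$, with $\|\Lambda\|\le k=2DK_1$.

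This single-site law has a spectral gap $g>k$ in the Frobenius metric. For N≥4 the Ricci curvature of SO(N−1) is $(N-3)/4$ and the Hessian of the exponent is bounded by $k$. The Bakry–Émery criterion [17] and (5) then give $g=(N-3)/4-k>k$. For N=3 the circle has gap $1/2$ and the exponent oscillates by at most $4k$, so we may take $g=e^{-4k}/2>k$.

By the Poincaré inequality, a change $\delta\Lambda$ changes the mean of a 1-Lipschitz function by at most $\|\delta\Lambda\|_F/g$. Moving one neighbor a distance $d$ thus moves the law by at most $K_1d/g$ in Wasserstein distance. These coefficients sum to $k/g<1$, which is Dobrushin's condition for uniqueness and exponential decay of covariances [18]. The bounds do not depend on $\phi_N$. Uniqueness implies invariance under the internal rotations, so the conditional mean of $U_x$ vanishes. Averaging over $\phi_N$ proves the claims under (5). The same argument on SO(N), without conditioning, proves the last claim.

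The role of the SO(N−1) chiral model in Ref. [3] has the following exact counterpart.

**(II)** *Let D≥3. Along any sequence of pure phases with $K_2\to\infty$ and $K_1\to K\in(0,\infty)$, every limit point of $m_\perp^2$ equals $\lim_B\nu(O_B)$ for some state $\nu$ of the SO(N−1) principal chiral model at coupling $K$.*

To see this, pass to a weak limit $\mu_\infty$. By (3), $\mu(\phi_N(0)\cdot\phi_N(x))\ge1-2NG_D/K_2$, so $\phi_N$ is constant in space under $\mu_\infty$. Resampling finitely many $U_x$ with the weight (6) preserves each Gibbs measure. This operation is continuous in the $R_x$ and in $K_1$, and it does not involve $K_2$. It therefore preserves $\mu_\infty$, where $C_{xy}=1$. The law $\nu$ of the $U_x$ is thus a state of the chiral model, and (4) completes the proof.

We now turn to the physical case N=3. Symmetry alone would allow collinear order ($m_1\parallel m_2$), elliptical order ($|m_1|\neq|m_2|$), or tensor order with $M=0$. None of these occurs. Let $Z_\omega$ be the rotation by $\omega$ about the third axis.

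**(III)** *Let N=3, with any D and any $K_1>0$, $K_2\ge0$. A pure phase either is invariant under SO(3)×SO(2) or has $m_\parallel>0$. In the second case take the third spin axis along $m_3$. There is an integer $Q\ge0$ such that the unbroken subgroup consists exactly of the maps*

$$R\mapsto Z_\omega RZ_{\omega'},\qquad Q(\omega+\omega')\in2\pi\mathbb Z. \tag{7}$$

*Up to a spin rotation $M={\rm diag}(m_\perp,m_\perp,m_\parallel)$, and $m_\perp>0$ if and only if $Q=1$.*

Thus the diagonal SO(2) is never broken. The value $Q=1$ is the helical phase and $Q=0$ is the nematic phase of Ref. [3]. A value $Q\ge2$ would be a nematic phase with an additional $Q$-fold order around its axis.

The idea is that (1) is an Abelian ferromagnet in two of the three Euler angles, and that this holds for every choice of polar axis. Write $R=Z_\alpha Y_\vartheta Z_\gamma$, where $Y_\vartheta$ is a rotation about the second axis, and put $c=\cos\vartheta$, $s=\sin\vartheta$. Then $\phi_3=(s\cos\alpha,s\sin\alpha,c)$. The vector $\psi=\phi_1+i\phi_2$ has components

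$$\psi^z=-se^{-i\gamma},\qquad\psi^x\pm i\psi^y=(c\mp1)e^{i(\pm\alpha-\gamma)}.$$

With primes marking the second site of the bond, this gives

$$\begin{aligned}h_b={}&K_2\,(cc'+ss'\cos\nabla\alpha)+K_1\,ss'\cos\nabla\gamma\\&+\tfrac12K_1(1+c)(1+c')\cos\nabla(\alpha+\gamma)+\tfrac12K_1(1-c)(1-c')\cos\nabla(\alpha-\gamma).\end{aligned} \tag{8}$$

Every cosine of $\alpha$ and $\gamma$ has a nonnegative coefficient.

Call $F=f\chi$ a *monomial* if $f\ge0$ is a bounded measurable function of finitely many $\vartheta_x$, and $\chi=\exp i\sum_x(j_x\alpha_x+q_x\gamma_x)$ with finitely many nonzero integers $j_x,q_x$. Its *charge* is $(\sum j_x,\sum q_x)$, and it is *neutral* if this vanishes. Let $A=\sum_b\delta_bh_b$ be a finite sum with $\delta_b\ge0$ and $\sum_b\delta_b<1$. The first step is to show that, in every state,

$$\mu(Fe^{-A})\ge0\quad\text{for every neutral monomial }F. \tag{9}$$

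We may assume $\chi\ne1$. By continuity in the $\delta_b$, we may assume that $\delta_b>0$ exactly on the bonds of a cube $B$ containing the support of $F$. The poles have probability zero, so it suffices to treat continuous $f$ with compact support in $(0,\pi)^B$. Expand

$$e^A=\sum_{\chi'}a_{\chi'}(\vartheta)\,\chi' \tag{10}$$

over the neutral characters supported in $B$. Each of them is a product of factors $e^{\pm i\nabla\gamma}$ and $e^{\pm i\nabla(\alpha+\gamma)}$ along a spanning tree. By (8), every $a_{\chi'}$ is therefore continuous and strictly positive on $(0,\pi)^B$.

Let $\lambda=te^{i\omega}$ with $|\omega|<\pi/2$ and $t>0$ small, and put $V=\log[1-(\lambda F+\bar\lambda\bar F)e^{-A}]$. On a torus the perturbed weight is

$$\exp\Big(\sum_bh_b-\sum_x\tau_xA\Big)\prod_x\tau_x\big(e^A-\lambda F-\bar\lambda\bar F\big).$$

Fix all the $\vartheta_x$. The first factor has nonnegative Fourier coefficients, because $\sum\delta_b<1$. In each of the others only two coefficients depend on $\lambda$, and $|a_\chi-\lambda f|\le a_\chi$ once $tf\le2a_\chi\cos\omega$. Comparing the expansions term by term gives $P(V)\le P(0)$. This domination by a positive sum is in the spirit of Vafa and Witten [19]. Now (2), with $t\to0$, gives ${\rm Re}\,[e^{i\omega}\mu(Fe^{-A})]\ge0$ for all $|\omega|<\pi/2$, which is (9).

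The second step concerns charged monomials in a pure phase. By the ergodic theorem, a product of expectations is the limit of the expectation of the product, averaged over translations of its factors. Hence (9) gives

$$\mu(F_1e^{-A})\,\mu(F_2)\cdots\mu(F_n)\ge0 \tag{11}$$

whenever the charges add up to zero.

Let $\Sigma\subset\mathbb Z^2$ be the set of charges of monomials with nonzero expectation. It is closed under negation, and by the same averaging under addition, so it is a group. Monomials span a space containing all polynomials in the $R_x$. Consequently $\mu$ is invariant under $R\mapsto Z_\omega RZ_{\omega'}$ exactly when

$$e^{i(j\omega+q\omega')}=1\quad\text{for all }(j,q)\in\Sigma. \tag{12}$$

By (11) with $A=0$ and $n=2,3$, the phase of a nonzero $\mu(F)$ depends only on the charge of $F$ and is a character of $\Sigma$. This character extends to $\mathbb Z^2$, so it can be removed by shifting the origins of $\alpha$ and $\gamma$. For any polar axis there are thus *adapted* Euler angles, in which $\mu(F)\ge0$ for all monomials. By (11), $\mu(Fe^{-A})\ge0$ as well when the charge of $F$ lies in $\Sigma$.

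This positivity is strict:

$$\mu(f\chi)\ne0\quad\text{if the charge of }\chi\text{ is in }\Sigma\text{ and }f>0\text{ off the poles}. \tag{13}$$

Suppose instead that $\mu(f\chi)=0$, and use adapted angles. Pick $F_0$ of the same charge with $\mu(F_0)>0$, and take $B$ to contain both supports. By (10),

$$0=\sum_{\chi'}\mu(fa_{\chi'}\,\chi\chi'\,e^{-A}),$$

and each term, being nonnegative, vanishes. The map $f'\mapsto\mu(f'\chi\chi'e^{-A})$ is a positive measure on $(0,\pi)^B$. It annihilates the strictly positive function $fa_{\chi'}$, so it is zero. But $\chi\chi'$ runs over all characters in $B$ with the given charge. Expanding $\mu(F_0e^Ae^{-A})$ in the same way then gives $\mu(F_0)=0$, a contradiction.

The third step is to vary the polar axis. Suppose that $\mu$ is invariant under spin rotations. Its single-site law is then Haar measure, and (13) for single-site characters forces $\Sigma=0$. By (12) the internal SO(2) is unbroken as well.

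Suppose next that $\mu$ is not invariant under spin rotations. It is then nonzero on some irreducible multiplet of polynomials with spin $\ell\ge1$ and internal charge $q$. By irreducibility, the expectation of each of the $2\ell+1$ components is a nonzero analytic function of the spin frame. In a generic frame none of them vanishes. In that frame $\Sigma$ contains $(0,q)$ and $(1,q)$, hence $(1,0)$. By (13), $\mu(se^{i\alpha})\ne0$, so $m_3\ne0$.

Let $\hat m$ be the direction of $m_3$, and take adapted angles about any axis $w\ne\pm\hat m$. Since $\mu(se^{i\alpha})\ge0$, the point $\hat m$ lies on the meridian $\alpha=0$. This has two consequences.

First, all monomials have real expectations, so $\mu$ is invariant under $(\alpha,\gamma)\mapsto(-\alpha,-\gamma)$, that is, under $R\mapsto Y_\pi RY_\pi$. This map combines a spin half-turn about $w\times\hat m$ with an internal half-turn reversing $\phi_3$. Composing the maps for two choices of $w$ produces an arbitrary spin rotation about $\hat m$, together with some element of the internal SO(2). So, with the third axis along $\hat m$,

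$$\text{for every }\omega\text{ there is }\omega'\text{ such that }R\mapsto Z_\omega RZ_{\omega'}\text{ preserves }\mu. \tag{14}$$

Second, let $\rho$ be the single-site density of $\mu$, which is smooth by the Gibbs property, and let $\rho_q=\int\rho\,e^{iq\gamma}d\gamma$. The modulus $|\rho_q|$ is a continuous function of $\phi_3\in S^2$ and does not depend on the choice of Euler angles. In adapted angles $\rho_q$ has nonnegative Fourier coefficients in $\alpha$, so on each parallel $|\rho_q|$ is largest at $\alpha=0$. Any point of the sphere shares a parallel with $\hat m$ for a suitable $w$. Therefore $|\rho_q|$ attains its global maximum at $\hat m$.

Now take the polar axis along $\hat m$ and let $(j,q)\in\Sigma$. By (13) $\rho_q$ is not identically zero, so it is nonzero at $\hat m$. By (14), $\rho(Z_{\gamma+\omega+\omega'})=\rho(Z_\gamma)$, and hence $e^{iq(\omega+\omega')}=1$. Together with (12) this gives $e^{i(j-q)\omega}=1$ for all $\omega$, so $j=q$.

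Thus $\Sigma=\mathbb Z\,(Q,Q)$ for some $Q\ge0$. An unbroken symmetry must fix $m_3$, so (12) gives (7). In particular $M$ commutes with every $Z_\omega$, which yields its stated form. Finally, the monomial $(1+c)e^{i(\alpha+\gamma)}=R_{11}+R_{22}+i(R_{21}-R_{12})$ has an expectation of modulus $2m_\perp$. By (13) this is nonzero exactly when $Q=1$. This proves (III).

On the diagonal the three vectors are equivalent, so (III) applies to each of them. A phase that breaks spin rotations then has $m_1\ne0$ as well, and there is no nematic phase at $K_1=K_2$.

We next locate the boundary between the nematic and helical phases. Consider the XY model with bond term $\beta\cos\nabla\theta$. Let $\langle\cdot\rangle^+_\beta$ be its state with boundary condition $\theta=0$, let $m_{XY}(\beta)=\langle\cos\theta_0\rangle^+_\beta$, and let $\beta_c=\sup\{\beta:m_{XY}(\beta)=0\}$.

**(IV)** *Let N=3 and D≥3. For all $K_2$ we have $m_\perp\le m_{XY}(2K_1)$, and the internal SO(2) is unbroken if $2K_1<\beta_c$. In the limit considered in* (II), *$\liminf m_\perp\ge m_{XY}(\beta')$ for every $\beta'<2K$. Consequently, for every $\eta>0$ and all large enough $K_2$, every pure phase has*

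$$Q=0\ \text{ if }\ 2K_1<\beta_c,\qquad Q=1\ \text{ if }\ 2K_1>\beta_c+\eta. \tag{15}$$

We use the Ginibre inequality in the form of Ref. [11]. Let $\langle\cdot\rangle$ have weight $\Pi(\theta)\exp\sum_b\beta_b\cos(n_b\cdot\theta)$, where the $n_b$ are integer vectors and $\Pi>0$ is smooth with a nonnegative cosine series. Let $\langle\cdot\rangle'$ have weight $\exp\sum_bJ_b\cos(n_b\cdot\theta-a_b)$ with $|J_b|\le\beta_b$. Then

$$|\langle e^{in\cdot\theta}\rangle'|\le\langle\cos n\cdot\theta\rangle. \tag{16}$$

Indeed, set $\theta=u-v$ and $\theta'=u+v$ in the product of the two systems. Each combination $\cos(n\cdot\theta)\pm\cos(n\cdot\theta'-a)$ takes the form $2g(u)g(v)$ with $g$ real. The difference $\langle\cos n\cdot\theta\rangle-\langle\cos(n\cdot\theta-a)\rangle'$ therefore expands into a sum of squares.

For N=3 the conditional bond term (6) is $J_b\cos(\nabla\theta-a_b)$ with $|J_b|\le2K_1$. By (16), the conditional mean of $e^{iq\theta_0}$ is bounded in modulus by $\langle\cos q\theta_0\rangle^+_{2K_1}$. Taking $q=1$ gives $m_\perp\le m_{XY}(2K_1)$. When $m_{XY}=0$ the XY model has a unique translation-invariant state [10], so the bound is zero for all $q\ne0$. Then $\rho_q=0$ for $q\neq0$, and (13) excludes $Q\ge1$.

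For the lower bound we show that every XY state $\nu$ at coupling $\beta$ satisfies

$$\nu(C)\ge\langle C\rangle^+_{\beta'},\qquad C=\cos(\theta_0-\theta_z),\quad\beta'<\beta. \tag{17}$$

Join $0$ to $z$ by a self-avoiding path, and let $T$ be the sum of $\cos\nabla\theta$ along it. For $\delta>0$ and small enough $t\ge0$, the function $e^{\delta T}-tC$ is positive and has a nonnegative cosine series. Put $V_t=\log(1-tCe^{-\delta T})$, and perturb the model in a box, with boundary condition $\theta=0$, by the translates of $V_t$ that fit inside.

The perturbed weight is $\prod_x\tau_x(e^{\delta T}-tC)$ times an XY weight, whose couplings exceed $\beta'$ if $\delta$ is small. By (16) and monotonicity in the box, each translate of $C$ has mean at least $\langle C\rangle^+_{\beta'}$. Differentiating the pressure in $t$ and integrating gives

$$P(V_t)-P(0)\le-t\,[\langle C\rangle^+_{\beta'}-O(\delta+t)].$$

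On the other hand $\nu(V_t)=-t\,[\nu(C)+O(\delta+t)]$. Using (2), and letting $t\to0$ and then $\delta\to0$, proves (17).

Summing (17) over a cube gives $\nu(O_B)\ge\langle O_B\rangle^+_{\beta'}\ge m_{XY}(\beta')^2$, and (II) yields the lower bound in (IV). The first half of (15) holds once $K_2>3G_D$. If the second half failed, there would be phases with $m_\perp=0$, $K_2\to\infty$ and $2K_1>\beta_c+\eta$. Their couplings satisfy $K_1\le3G_D$ by (3), and a convergent subsequence contradicts the lower bound.

We finally consider the first-order line, using the method of Biskup and Chayes [9], whose theorem covers the diagonal.

**(V)** *Let N=3 and fix $r=K_2/K_1$ with $2/17<r\le3/2$. There is $m_0>0$ with the following property. For every $\eta\in(0,m_0)$ and all large enough D, there is a value of $K_1$ at which a pure phase with $m_\perp\le\eta$ coexists with one with $m_\perp\ge m_0$.*

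Put $k=2DK_1$. Since $R_{11}+R_{22}=(1+c)\cos(\alpha+\gamma)$, the mean-field potential for the field $\Lambda={\rm diag}(\xi,\xi,\zeta)$, with $\xi,\zeta\ge0$, is

$$\Phi=\frac{\xi^2}k+\frac{\zeta^2}{2rk}-W,\qquad W=\log\frac12\int_{-1}^1e^{\zeta c}I_0\big(\xi(1+c)\big)\,dc .$$

Product measures in the variational principle give $P(0)\ge-\min\Phi$.

Conversely, $P(0)$ is the entropy of any pure phase plus its mean of $\sum_bh_b$ per site. By subadditivity the entropy is at most $W-{\rm tr}\,\Lambda^TM$. By (3) the second term is at most $km_\perp^2+\frac12rkm_\parallel^2+\eta_D$, where

$$\eta_D=\frac92\int_p\frac{|J|}{1-J},\qquad J=1-\frac\epsilon{2D}.$$

The Schwarz inequality gives $\eta_D\le\frac92\sqrt{I(1+I)}$ with $I=2DG_D-1$, which tends to zero as $D\to\infty$ [9]. By (III) we may take $M={\rm diag}(m_\perp,m_\perp,m_\parallel)$. Hence

$$\Phi(km_\perp,rkm_\parallel)\le\min\Phi+\eta_D. \tag{18}$$

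It remains to show that the minimizers of $\Phi$ jump. Let $L(\zeta)=\coth\zeta-1/\zeta$, which is strictly concave for $\zeta>0$. On the axis $\xi=0$ the unique minimizer $\zeta(k)$ is zero for $rk\le3$, and otherwise is the positive solution of $\zeta=rkL(\zeta)$. Let $u_n$ be the mean of $(1+c)^n$ with weight $e^{\zeta c}$. At this minimizer $\partial\Phi/\partial(\xi^2)=1/k-u_2/4$. This decreases strictly in $k$ and vanishes at a unique $k_s$.

At $k=k_s$, along the curve $\zeta=\zeta(k_s)+\kappa\xi^2$, the potential changes by

$$\xi^4\Big[\frac{2u_2^2-u_4}{64}-\frac{\kappa u_2'}4+\frac{\kappa^2\Gamma}2\Big]+O(\xi^6),\qquad\Gamma=\frac1{rk_s}-L'\ge0,$$

where primes now denote $d/d\zeta$. The bracket is negative for some $\kappa>0$ if

$$\Gamma\,(2u_2^2-u_4)<2u_2'^2. \tag{19}$$

For $r\le1$ we have $k_s=3$, $\zeta=0$, $u_2=4/3$, $u_4=16/5$ and $u_2'=2/3$. Then (19) reads $r>2/17$. The threshold $K_1/K_2=17/2$ is the tricritical value 8.5 of Ref. [3], where the ratio is printed inverted.

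For $r>1$ we have $\zeta>0$ and

$$u_2=2(1+L-L/\zeta),\qquad\Gamma=L/\zeta-L'>0,\qquad u_2'=2(L'+\Gamma/\zeta).$$

Eliminating $k_s$ gives $2r=\zeta/L+\zeta-1\ge2+\zeta$. So $r\le3/2$ implies $\zeta\le1$, whence $u_2\le2$ and $L'\ge1-1/\sinh^21>1/4$. Since $u_4\ge u_2^2$, the left side of (19) is at most $4\Gamma$. The right side is at least $32L'\Gamma/\zeta>8\Gamma$. Thus (19) holds for every $r$ in (V).

It follows that no global minimizer has $\xi=0$ at $k_s$, and by continuity none does at some $k_+<k_s$. At a small $k_->0$ the potential is strictly convex and the only minimizer is the origin. For $k\in[k_-,k_+]$, minimizers with $\xi>0$ cannot approach $\xi=0$. Indeed $\partial\Phi/\partial(\xi^2)$ vanishes at such points, whereas $1/k-u_2/4>0$.

By compactness and (18), there is $m_0>0$ such that, for large D, every pure phase with $k\in[k_-,k_+]$ has either $m_\perp\le\eta$ or $m_\perp\ge m_0$. Only the first kind occurs at $k_-$, and only the second at $k_+$. A weak limit of pure phases is a state, and the right side of (4) is the average of $m_\perp^2$ over its pure components. A limit of phases of one kind therefore has a component of that kind. The two corresponding sets of $k$ are closed and cover the interval, so they intersect. This proves (V).

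In conclusion, the nematic phase predicted by David and Jolicœur exists in the nearest-neighbor model for all N≥3 and D≥3. For N=3 any breaking of SO(3)×SO(2) orders the chirality and preserves the diagonal SO(2), and the order parameter $M$ takes only the three forms found in their mean-field diagram. At large $K_2$ the nematic phase extends exactly up to the XY critical coupling.

Three questions remain open. We have excluded $Q\ge2$ for $2K_1<\beta_c$, for $K_1>3G_D$, on the diagonal, and outside a vanishing window at large $K_2$, but not everywhere. Statement (IV) fixes the limiting position of the XY boundary but not its critical exponents. Statement (V) requires large D, and so does not decide the order of the direct transition at D=3.

&nbsp;

[1] B. Delamotte, D. Mouhanna and M. Tissier, Phys. Rev. B **69**, 134413 (2004).

[2] T. Dombre and N. Read, Phys. Rev. B **39**, 6797 (1989); P. Azaria, B. Delamotte and T. Jolicœur, Phys. Rev. Lett. **64**, 3175 (1990).

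[3] F. David and T. Jolicœur, Phys. Rev. Lett. **76**, 3148 (1996), cond-mat/9512147.

[4] *Scaling behavior and phases of nonlinear sigma model on real Stiefel manifolds near two dimensions*, arXiv:2412.02472.

[5] D. Loison and K. D. Schotte, cond-mat/0001135.

[6] K. Liu, J. Nissinen, J. de Boer, R.-J. Slager and J. Zaanen, arXiv:1606.04507.

[7] S. Onoda and N. Nagaosa, Phys. Rev. Lett. **99**, 027206 (2007); T. Okubo and H. Kawamura, arXiv:1001.4662.

[8] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[9] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).

[10] J. Bricmont, J. R. Fontaine and L. J. Landau, Commun. Math. Phys. **56**, 281 (1977).

[11] A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[12] C.-E. Pfister, Commun. Math. Phys. **86**, 375 (1982); J. Fröhlich and C.-E. Pfister, *ibid.* **89**, 303 (1983). These papers give (17) at couplings where the XY pressure is differentiable.

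[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chaps. 14–16.

[15] M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).

[16] The same device is used for sub-Gaussian vectors by D. Hsu, S. Kakade and T. Zhang, Electron. Commun. Probab. **17**, no. 52 (2012).

[17] D. Bakry and M. Émery, Lecture Notes in Math. **1123**, 177 (1985). For its use with SO(N) lattice variables see H. Shen, R. Zhu and X. Zhu, Commun. Math. Phys. **400**, 805 (2023).

[18] R. L. Dobrushin, Theory Probab. Appl. **15**, 458 (1970); H. Föllmer, J. Funct. Anal. **46**, 387 (1982).

[19] C. Vafa and E. Witten, Phys. Rev. Lett. **53**, 535 (1984).
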